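\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KG}{K45(\mathbf{G})}
\newcommand{\SG}{S5^{c}(\mathbf{G})}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\di}{\Diamond}
\newcommand{\val}[1]{\|#1\|}
\newcommand{\lab}[1]{\mathsf{#1}}
\newcommand{\emb}{\hookrightarrow}

\title{Every Kripke complete extension of the G\"odel modal logic K45\\
is finitely axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In possibilistic logic, the beliefs of an agent are described by a map $\pi$ that assigns a degree of plausibility to each world in a set $W$. When propositions are evaluated in G\"odel logic, $\pi$ determines two modal operators,
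\[
e(\Box\varphi)=\inf_{w\in W}\bigl(\pi(w)\Rightarrow e(w,\varphi)\bigr),\qquad
e(\di\varphi)=\sup_{w\in W}\min\bigl(\pi(w),e(w,\varphi)\bigr).
\]
Such a \emph{possibilistic frame} is a many-valued Kripke frame with accessibility relation $R(u,w)=\pi(w)$. This relation is transitive and Euclidean.

Rodriguez, Tuyt, Esteva and Godo \cite{RTEG} proved that the calculus $\KG$ is complete, for deductions from finite theories, with respect to the class of all $[0,1]$-valued possibilistic frames. They proved the same for $KD45(\mathbf G)$ and normalized frames, and showed that both logics are decidable. There are many other natural classes of frames. One may restrict the set of truth values, bound the number of worlds of a given plausibility, or fix a single distribution. Does each such class have a completeness theorem of the same kind?

For two-valued frames the answer is positive. All normal extensions of $K5$ are finitely axiomatizable, by the work of Nagle and Thomason \cite{NT}, and the consistent ones are coNP-complete \cite{HR}. Over G\"odel logic, the closest results concern equivalence relations. Caicedo and Rodr\'iguez \cite{CR} axiomatized the logics of $[0,1]$-valued and of crisp equivalence relations. The latter logic, $\SG$, is the one-variable fragment of standard first-order G\"odel logic, and it is coNP-complete \cite{CMRR17}. Caicedo, Metcalfe, Rodr\'iguez and Tuyt \cite{CMRT} obtained coNP-completeness results for the corresponding logics over closed subsets of $[0,1]$. Casta\~no, Cimadamore, D\'iaz Varela and Rueda \cite{CCDR} axiomatized extensions of $\SG$ of bounded height or width. The general axiomatization theorem for one-variable fragments in \cite{CMT} concerns varieties with superamalgamation, rather than a prescribed chain of truth values.

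We answer the question for all classes of frames at once (Theorems \ref{main} and \ref{conp}):
\begin{quote}
\emph{The logic of any non-empty class of transitive Euclidean frames, with truth values in arbitrary complete chains, is obtained by adding a single axiom to $\KG$, and is coNP-complete.}
\end{quote}
In particular, the one-variable fragment of every first-order G\"odel logic is finitely axiomatizable. We also show that the full analogue of the Nagle--Thomason theorem is false, in two ways. There are continuum many axiomatic extensions of $\SG$, so the theorem does not extend to logics that are not given by frames. There are also continuum many logics of classes of finite Euclidean frames, so transitivity cannot be omitted.

The proof takes the completeness theorem of \cite{RTEG} as its starting point and borrows several known ideas. Recovering an unattained infimum or supremum from infinitely many compressed copies of one world comes from \cite{CMRR13}, and is also used in \cite{RTEG,CMRT}. Formulas that forbid finite configurations, and their use in constructing continuum many logics, go back to Jankov \cite{Jankov}. Well-quasi-orders were used to prove finite axiomatizability by Fine \cite{Fine}, and to prove it together with complexity bounds by Bezhanishvili and Hodkinson \cite{BH}. Beckmann, Goldstern and Preining \cite{BGP} used better-quasi-orders to show that there are only countably many first-order G\"odel logics.

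Section \ref{prelim} fixes notation and reduces transitive Euclidean frames to possibilistic ones. Section \ref{systems} introduces finite systems of constraints on a frame and the axioms that forbid them. Section \ref{completeness} proves completeness, and Section \ref{decid} gives the complexity bound. Section \ref{limits} contains the two negative results, and Section \ref{concl} lists some open questions. One technical claim is proved in the Appendix.

\section{Preliminaries on G\"odel modal logic and possibilistic frames}\label{prelim}

Formulas are built from countably many variables using $\bot,\wedge,\to,\Box,\di$. The connectives $\top,\neg,\vee$ are defined as usual in G\"odel logic. Truth values lie in a complete chain $V$ with bounds $0<1$. Here $\wedge$ and $\vee$ are minimum and maximum, and $s\Rightarrow t$ is $1$ if $s\le t$ and is $t$ otherwise.

\begin{definition}
A \emph{frame} is a triple $\langle V,W,R\rangle$ with $W\neq\emptyset$ and $R\colon W\times W\to V$. A \emph{model} adds a value $e(w,p)\in V$ for each world $w$ and variable $p$. The propositional connectives are evaluated at each world separately, and
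\[
e(u,\Box\psi)=\inf_{w}\bigl(R(u,w)\Rightarrow e(w,\psi)\bigr),\qquad
e(u,\di\psi)=\sup_{w}\bigl(R(u,w)\wedge e(w,\psi)\bigr).
\]
The frame is \emph{transitive} if $R(o,u)\wedge R(u,w)\le R(o,w)$ for all $o,u,w$, and \emph{Euclidean} if $R(o,u)\wedge R(o,w)\le R(u,w)$ for all $o,u,w$. It is \emph{possibilistic} if $R(u,w)=\pi(w)$ for some $\pi\colon W\to V$.
\end{definition}

For a class $\mathcal C$ of frames, $\Log(\mathcal C)$ is the set of formulas with value $1$ at every world of every model on a frame in $\mathcal C$. Different members of $\mathcal C$ may use different chains. Logics of this form are called \emph{Kripke complete}.

The calculus $\KG$ extends propositional G\"odel logic by necessitation and the following schemes:\footnote{The axiom $\neg\di\bot$ belongs to the basic system of \cite{CR}. It is used in \cite{RTEG}, although it is absent from the list displayed in the arXiv version.}
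\[
\begin{array}{lll}
\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi), & \di(\varphi\vee\psi)\to(\di\varphi\vee\di\psi), & \neg\di\bot,\\
\Box(\varphi\to\psi)\to(\di\varphi\to\di\psi), & (\di\varphi\to\Box\psi)\to\Box(\varphi\to\psi),\\
\Box\varphi\to\Box\Box\varphi,\quad \di\di\varphi\to\di\varphi, & \di\Box\varphi\to\Box\varphi,\quad \di\varphi\to\Box\di\varphi.
\end{array}
\]
An \emph{axiomatic extension} is a set of formulas that contains $\KG$ and is closed under substitution, modus ponens and necessitation. We write $\KG\oplus\chi$ for the least one containing $\chi$. The usual soundness check shows that $\Log(\mathcal C)$ is an axiomatic extension whenever all frames in $\mathcal C$ are transitive and Euclidean. We use the following result.

\begin{theorem}[{\cite[Theorem 4.1]{RTEG}}]\label{base}
A formula is a theorem of $\KG$ if and only if it is valid in all possibilistic frames over $[0,1]$.
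\end{theorem}

For $0<r\in V$, the map $t\mapsto t\wedge r$ is a homomorphism of G\"odel chains from $V$ onto $[0,r]$, and it preserves all infima and suprema. Applying it to $R$ and $e$ gives the \emph{truncation} at $r$ of a frame or model. In the truncated model, $\psi$ has value $e(w,\psi)\wedge r$ at $w$. Every model on the truncated frame arises in this way, so truncation of frames preserves validity. We often use the equivalence
\begin{equation}\label{trunc}
s\wedge r\le t\wedge r\iff r\le (s\Rightarrow t).
\end{equation}

A \emph{pointed frame} is a tuple $P=\langle V,W,\pi,o\rangle$ consisting of a possibilistic frame and a world $o\in W$. A \emph{pointed model} is a model on a pointed frame, and in it we write $\val\psi=e(o,\psi)$. A formula $\psi$ is \emph{valid in $P$} if $\val\psi=1$ in every model on $P$. Note that $\Box\psi$ and $\di\psi$ have the same value at all worlds of a pointed model.

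\begin{lemma}\label{pointed}
Let $\langle V,W,R\rangle$ be transitive and Euclidean, let $o\in W$, and put $\pi=R(o,\cdot)$. Given an evaluation of the variables, let $e$ and $e'$ be its extensions using $R$ and $\pi$, respectively. Then $e(o,\psi)=e'(o,\psi)$ for all $\psi$.
\end{lemma}

\begin{proof}
The two frame conditions give $\pi(u)\wedge R(u,w)=\pi(u)\wedge\pi(w)$. We show by induction on $\psi$ that $\pi(u)\wedge e(u,\psi)=\pi(u)\wedge e'(u,\psi)$ for all $u$. The propositional steps hold because truncation is a homomorphism. For $\Box$, truncating at $\pi(u)$ gives
\[
\pi(u)\wedge e(u,\Box\psi)=\pi(u)\wedge\inf_w\bigl(\pi(w)\Rightarrow e(w,\psi)\bigr).
\]
The infimum depends only on the values $\pi(w)\wedge e(w,\psi)$, so it equals $e'(u,\Box\psi)$. The step for $\di$ is the same. The displayed infimum is also $e(o,\Box\psi)$, and similarly for $\di$. Thus $e$ and $e'$ agree at $o$ on variables and on formulas beginning with a modal operator, hence on all formulas.
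\end{proof}

A \emph{description} $\Delta$ is a finite set of expressions $\alpha\le\beta$ and $\alpha<\beta$, where $\alpha,\beta$ are formulas. An equation abbreviates two inequalities. We say that $\Delta$ \emph{holds} at a world if the values at that world satisfy it. In a pointed model this always refers to $o$. Put
\[
\chi_\Delta\ :=\ \bigwedge_{(\alpha\le\beta)\in\Delta}(\alpha\to\beta)\ \to\bigvee_{(\alpha<\beta)\in\Delta}(\beta\to\alpha).
\]

\begin{lemma}\label{descr}
If $\Delta$ holds at $w$, then $e(w,\chi_\Delta)<1$. If $e(w,\chi_\Delta)<1$, then $\Delta$ holds at $w$ after truncation at the value $r$ of the antecedent of $\chi_\Delta$.
\end{lemma}

\begin{proof}
In the first case the antecedent has value $1$ and the consequent does not. In the second, $r>0$, each conjunct has value at least $r$, and each disjunct has value below $r$. Apply \eqref{trunc}.
\end{proof}

\section{Constraint systems and their axioms}\label{systems}

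Let $\Lambda$ consist of the \emph{labels} $\lab Z,\lab O,\lab B,\lab A,\lab I$ and $\lab G_k,\lab E_k,\lab E'_k$ for $k\ge1$. Write $\lambda\preceq\lambda'$ if $\lambda=\lambda'$, or if both belong to the same one of the three indexed families and $\lambda$ has the smaller index.

\begin{definition}
A \emph{system} is a non-empty chain $S$ of \emph{nodes} with a binary relation $\lambda(s,t)$ for each label $\lambda$, such that
\begin{enumerate}
\item[(i)] $\lambda(s,t)$ implies $s\le t$;
\item[(ii)] $\lambda(s,t)$ implies $\lambda'(s,t')$ whenever $\lambda'\preceq\lambda$ and $t\le t'$.
\end{enumerate}
The true statements $\lambda(s,t)$ are its \emph{constraints}. A system is \emph{finite} if it has finitely many nodes and constraints. A \emph{morphism} is a strictly increasing map preserving all constraints. We write $S\emb S'$ if there is a morphism from $S$ to $S'$.
\end{definition}

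Let $P=\langle V,W,\pi,o\rangle$ be a pointed frame. Call $s\in V$ a \emph{right limit} if it is the infimum of a non-empty set of elements strictly above $s$, and let $\kappa^+(s)$ be the least size of such a set. Define \emph{left limits} and $\kappa^-(s)$ dually. These cardinals are infinite, and for closed subsets of $[0,1]$ they equal $\aleph_0$. Put $W(s,t]=\{w:s<\pi(w)\le t\}$, and write
\[
J(s,t)\quad\text{if $s$ is a left limit and $|W(z,t]|\ge\kappa^-(s)$ for all $z<s$.}
\]
We regard $P$ as a system on the chain $V$. The constraint $\lambda(s,t)$ holds when $s\le t$ and the corresponding condition below is met.
\[
\begin{array}{l|l}
\lab Z & s=0\\
\lab O & s=1\\
\lab B & \pi(w)\le s\text{ for all }w\\
\lab A & \pi(o)\le s\\
\lab G_k & \text{the interval $[s,t)$ of $V$ has at least $k$ elements}\\
\lab I & \text{$s$ is a right limit and $|W(s,t]|\ge\kappa^+(s)$}\\
\lab E_k & \text{$J(s,t)$, or at least $k$ worlds $w$ have $\pi(w)=s$}\\
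\lab E'_k & \text{$J(s,t)$, or at least $k$ worlds $w\ne o$ have $\pi(w)=s$}
\end{array}
\]

Each constraint can be forced by a description $\Delta_\lambda(a,b)$, where $a,b$ are variables. It consists of $a\le b$ and the entries in the next table. In the last four cases, $c$ and $c'$ abbreviate $\di p_0$ and $\di q_0$, and we also include $a=c$ and $c'\le b$. All variables other than $a,b$ are called auxiliary.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\lab Z & a=\bot\\
\lab O & a=\top\\
\lab B & \di\top\le a\\
\lab A & (\Box p\to p)\wedge(q\to\di q)\le a\\
\lab G_k & \Box\bigvee_{i=1}^k(p_{i+1}\to p_i)<\top,\ \text{ with $c$ in place of $p_1$ and $c'$ in place of $p_{k+1}$}\\
\lab I & \Box p=c,\quad c<\top,\quad \di(p\to c)\le c,\quad \Box(p\vee c')=\top\\
\lab E_k & \di q_i=c,\quad \di(c\to q_i)\le c,\quad \di(q_i\wedge p_i)<c,\quad \Box(p_i\vee c')=\top\quad(1\le i\le k),\\
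 & \di(q_i\wedge q_j)<c\quad(1\le i<j\le k)\\
\lab E'_k & \text{the entries for $\lab E_k$, and }\ q_i<c\quad(1\le i\le k)
\end{array}
\]
For a finite system $S$, take a variable $a_s$ for each node $s$. Let $\Delta_S$ consist of $a_s<a_t$ for all nodes $s<t$, together with a copy of $\Delta_\lambda(a_s,a_t)$, with fresh auxiliary variables, for each constraint $\lambda(s,t)$. The \emph{axiom of $S$} is $\chi_S:=\chi_{\Delta_S}$.

\begin{lemma}\label{sound}
If $\Delta_S$ holds in a model on $P$, then $S\emb P$.
\end{lemma}

\begin{proof}
We show that $\Delta_\lambda(a,b)$ implies $\lambda(s,t)$ for $s=\val a$ and $t=\val b$. The values of the node variables then give the morphism. The cases $\lab Z,\lab O,\lab B$ are immediate. For $\lab A$, note that $\pi(o)\le\val{\Box p\to p}$ and $\pi(o)\le\val{q\to\di q}$. In the other cases, $c$ has value $s$ and $c'$ has value at most $t$ at every world. Also, $\Box(p\vee c')=\top$ implies that
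\begin{equation}\label{bound}
\text{every $w$ with $e(w,p)<\pi(w)$ has $\pi(w)\le t$.}
\end{equation}

\emph{Case $\lab G_k$.} At some world every disjunct has value below $1$. The values of $c,p_2,\dots,p_k,c'$ at that world are strictly increasing.

\emph{Case $\lab I$.} Let $U=\{w:e(w,p)<\pi(w)\}$. Then $s=\inf_{w\in U}e(w,p)<1$. If $w\in U$ attained this infimum, we would have $\val{\di(p\to c)}\ge\pi(w)>s$. So $s$ is a right limit and $|U|\ge\kappa^+(s)$. By \eqref{bound}, $U\subseteq W(s,t]$.

\emph{Cases $\lab E_k$ and $\lab E'_k$.} Here $s>0$, and $s=\sup_w(\pi(w)\wedge e(w,q_i))$ for each $i$. Suppose first that each supremum is attained, say at $w_i$. Then $e(w_i,c\to q_i)=1$, so $\di(c\to q_i)\le c$ gives $\pi(w_i)=s$. The $w_i$ are distinct because $\di(q_i\wedge q_j)<c$. For $\lab E'_k$, they differ from $o$ because $\val{q_i}<s$.

Suppose now that the $i$th supremum is not attained. Then $s$ is a left limit. For $\val{\di(q_i\wedge p_i)}\le z<s$, the set $U_z=\{w:\pi(w)\wedge e(w,q_i)>z\}$ has at least $\kappa^-(s)$ elements. Each $w\in U_z$ has $e(w,p_i)\le z<\pi(w)$, so $U_z\subseteq W(z,t]$ by \eqref{bound}. Since $W(z,t]$ grows as $z$ decreases, $J(s,t)$ holds.
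\end{proof}

Recall that an infinite sequence in a quasi-order is \emph{bad} if no term is below a later one, and that a \emph{well-quasi-order} (wqo) has no bad sequence. Clearly $\Lambda$ is a wqo. Finite products and disjoint unions of wqos are wqos. By Higman's lemma \cite{Higman}, so is the set of finite subsets of a wqo, where $D$ is below $D'$ if each member of $D$ is below some member of $D'$.

The next proof uses the minimal bad sequence argument \cite{NW}. Condition (ii) allows us to combine morphisms by taking maxima, as with the max-closed constraints of \cite{JC}.

\begin{lemma}\label{wqo}
The finite systems are well-quasi-ordered by $\emb$.
\end{lemma}

\begin{proof}
Otherwise, choose a bad sequence $S_1,S_2,\dots$ in which each term has as few nodes as possible given the earlier terms. Write $S^{\ge t}$ for the restriction of $S$ to the nodes $\ge t$. Let $m_i$ be the least node of $S_i$, and let $\mathcal B$ consist of all $S_i^{\ge t}$ with $t>m_i$.

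Then $\mathcal B$ is a wqo. Indeed, suppose that $B_1,B_2,\dots$ is bad, with $B_j$ a proper final segment of $S_{i_j}$. After discarding initial terms we may assume that $i_1$ is the least of the $i_j$. Since $B_j\emb S_{i_j}$, the sequence $S_1,\dots,S_{i_1-1},B_1,B_2,\dots$ is bad. This contradicts the choice of $S_{i_1}$.

Let $D_i$ be the finite subset of $\Lambda\sqcup\mathcal B\sqcup(\Lambda\times\mathcal B)$ consisting of the labels $\lambda$ with $\lambda(m_i,m_i)$, the systems $S_i^{\ge t}$ with $t>m_i$, and the pairs $(\lambda,S_i^{\ge t})$ with $t>m_i$ and $\lambda(m_i,t)$. There are $i<j$ with $D_i$ below $D_j$. For each member of $D_i$ of the second or third kind, fix a member of $D_j$ above it and a corresponding morphism $g\colon S_i^{\ge t}\to S_j^{\ge t'}$. Put $h(m_i)=m_j$. For $s>m_i$, let $h(s)$ be the largest value $g(s)$ among the chosen morphisms defined at $s$. There is at least one such morphism, and $h(s)>m_j$.

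If $m_i<s\le t$, choose $g$ with $g(s)=h(s)$. It is defined at $t$, and $g(t)\le h(t)$. Hence $h$ is strictly increasing and, by (ii), preserves every constraint $\lambda(s,t)$. For a constraint $\lambda(m_i,t)$ with $t>m_i$, the morphism chosen for it gives $\lambda(m_j,t')$ with $t'\le g(t)\le h(t)$. The constraints $\lambda(m_i,m_i)$ are preserved because of the labels in $D_i$. Thus $S_i\emb S_j$, a contradiction.
\end{proof}

\section{Finite axiomatizations and completeness}\label{completeness}

We now describe countermodels by finite objects called plans. Each plan has a finite system, and it can be carried out on any pointed frame into which that system maps. Conversely, every countermodel yields a plan whose system is forced in that model by formulas from a fixed finite set.

Fix a formula $\varphi$. Let $\Sigma$ be the set of subformulas of $\varphi$ and of $\di\top$, where $\top$ is $\bot\to\bot$. Let $\Sigma_0$ consist of $\bot$, $\top$ and the members of $\Sigma$ that begin with a modal operator.

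A \emph{valuation} is a map $f$ from $\Sigma$ into a bounded chain that has $0=f(\bot)<f(\top)$, takes its values in $[0,f(\top)]$, and respects $\wedge$ and $\to$ as computed in that interval. Its \emph{type} is the total preorder $x$ on $\Sigma$ given by $\psi\le_x\psi'$ iff $f(\psi)\le f(\psi')$. We write $<_x$ and $\equiv_x$ for the associated strict order and equivalence. Any map that sends $\bot$ to $0$ and induces a type is a valuation.

Let $v$ be a valuation with $v(\top)=1$, and put $T=v(\Sigma_0)$. A type $x$ is \emph{admissible} for $v$ if
\begin{itemize}
\item $\Box\psi\le_x\psi$ for all $\Box\psi\in\Sigma$, and $\psi\le_x\di\psi$ for all $\di\psi\in\Sigma$;
\item for some $d\in T$, the restriction of $x$ to $\Sigma_0$ is induced by $\nu\mapsto v(\nu)\wedge d$.
\end{itemize}
This $d$ is unique, and we denote it by $d(x)$. Suppose that $t=v(\nu)<t'=v(\nu')\le d(x)$ are consecutive in $T$, where $\nu,\nu'\in\Sigma_0$. The $\equiv_x$-classes strictly between $\nu$ and $\nu'$ form the \emph{gap} of $x$ at $(t,t')$. Every class either meets $\Sigma_0$ or belongs to a gap.

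A \emph{demand} is a formula $\mu\in\Sigma$ of the form $\Box\psi$ with $v(\mu)<1$, or of the form $\di\psi$ with $v(\mu)>0$. We call $\psi$ its argument and $v(\mu)$ its value.

\begin{definition}\label{plan}
A \emph{plan} for $\varphi$ consists of a chain $N$ with at most $2|\Sigma|$ elements, a valuation $v\colon\Sigma\to N$ with $v(\varphi)<v(\top)=1$, and the following data. For each demand $\mu$, with argument $\psi$ and value $t$, it specifies a node $s=s_\mu\in N$, admissible types $x=x_\mu$ and $y=y_\mu$ with $s\le d(x)\le d(y)$, and one of four \emph{kinds}, whose condition must hold:
\begin{enumerate}
\item[(I1)] $x=y$, $\ t\le s<d(y)$, and $\psi\equiv_y\mu$.
\item[(I2)] $\mu=\Box\psi$, $\ x=y$, $\ t=s<d(y)$, and $\psi<_y\nu$ for all $\nu\in\Sigma_0$ with $v(\nu)>t$.
\item[(E1)] $x=y$, $\ t<s$, and $\psi\equiv_x\mu$.
\item[(E2)] $\mu=\di\psi$, $\ t=s$, $\ \psi\equiv_x\mu$, and $\nu<_y\psi$ for all $\nu\in\Sigma_0$ with $v(\nu)<t$.
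\end{enumerate}
Accordingly we speak of I-demands and E-demands. Write $d_\mu=d(y_\mu)$, and for an E-demand $\mu$ put
\[
X_\mu=\{x_{\mu'}:\mu'\text{ is an E-demand},\ s_{\mu'}=s_\mu,\ d_{\mu'}\le d_\mu\}.
\]
Let $m\in N$ be the least of the values $v(\Box\psi)\Rightarrow v(\psi)$ for $\Box\psi\in\Sigma$ and $v(\psi)\Rightarrow v(\di\psi)$ for $\di\psi\in\Sigma$. The \emph{system of the plan} is the least system on $N$ containing
\begin{enumerate}
\item $\lab Z(0,0)$, $\ \lab O(1,1)$, $\ \lab B(v(\di\top),v(\di\top))$ and $\lab A(m,m)$;
\item $\lab G_{k+1}(t,t')$, whenever some $x_\mu$ or $y_\mu$ has a gap of $k$ classes at $(t,t')$;
\item $\lab I(s_\mu,d_\mu)$ for each I-demand $\mu$;
\item for each E-demand $\mu$, with $k=|X_\mu|$, the constraint $\lab E_k(s_\mu,d_\mu)$ if the type of $v(\cdot)\wedge s_\mu$ belongs to $X_\mu$, and $\lab E'_k(s_\mu,d_\mu)$ otherwise.
\end{enumerate}
\end{definition}

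Informally, an I-demand will be met by infinitely many worlds of type $y$. An E-demand will be met in the same way if the frame allows it, and otherwise by one world of type $x$ and plausibility $s$.

\begin{lemma}[Realization]\label{real}
Let $S$ be the system of a plan for $\varphi$. If $S\emb P$, then $\varphi$ is not valid in $P$.
\end{lemma}

\begin{proof}
Let $h$ be a morphism from $S$ to $P=\langle V,W,\pi,o\rangle$. Then $h(0)=0$ and $h(1)=1$. A \emph{copy} of an admissible type $x$ is a valuation $f\colon\Sigma\to V$ of type $x$ with $f(\nu)=h(v(\nu)\wedge d(x))$ for all $\nu\in\Sigma_0$. To choose a copy is to place the classes of each gap $(t,t')$, in order, strictly between $h(t)$ and $h(t')$. By the constraints $\lab G_k$, all the types $x_\mu$ and $y_\mu$ have copies.

We assign a valuation $f_w$ to each world $w$, with $f_o=h\circ v$. For every $w$, either $f_w=h\circ v$ and $\pi(w)\le h(m)$, or $f_w$ will be a copy of an admissible type $x$ with $\pi(w)\le h(d(x))$. The constraint $\lab A(m,m)$ ensures the first alternative for $o$. By admissibility and the definition of $m$, any such assignment satisfies
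\begin{equation}\label{safe}
h(v(\Box\psi))\le\inf_w\bigl(\pi(w)\Rightarrow f_w(\psi)\bigr),\qquad
\sup_w\bigl(\pi(w)\wedge f_w(\psi)\bigr)\le h(v(\di\psi))
\end{equation}
for $\Box\psi\in\Sigma$ and $\di\psi\in\Sigma$, respectively. Equality is automatic for formulas that are not demands. We say that a demand is \emph{met} if equality holds for it.

\smallskip
\emph{Step 1: single witnesses.} Call an E-demand $\mu$ \emph{blocked} if $J(h(s_\mu),h(d_\mu))$ fails. For each node $s$ carrying a blocked demand, choose such a demand $\mu_0$ with $d_{\mu_0}$ largest. Its constraint supplies distinct worlds $w_{s,x}$, for $x\in X_{\mu_0}$, with $\pi(w_{s,x})=h(s)$. By the choice between $\lab E_k$ and $\lab E'_k$, we can arrange that $w_{s,x}=o$ only if $x$ is the type of $v(\cdot)\wedge s$. Different nodes use different worlds, since $h$ is injective. Give each $w_{s,x}\ne o$ a copy of $x$. This is permitted because $s\le d(x)$.

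Let $\mu$ be any blocked demand with $s_\mu=s$, argument $\psi$ and value $t$. Then $x=x_\mu$ belongs to $X_{\mu_0}$. Since $\psi\equiv_x\mu$ and $t\le s$, the world $w=w_{s,x}$ satisfies $\pi(w)\wedge f_w(\psi)=h(t)$, whether or not $w=o$. This meets $\mu$ if $\mu=\di\psi$. If $\mu=\Box\psi$, then $\mu$ has kind (E1), so $f_w(\psi)=h(t)<\pi(w)$ and again $\mu$ is met.

\smallskip
\emph{Step 2: infinite families of witnesses.} For an I-demand $\mu$, choose a set $Z_\mu$ of $\kappa^+(h(s_\mu))$ elements strictly above $h(s_\mu)$ with infimum $h(s_\mu)$. For an unblocked E-demand, choose a set $Z_\mu$ of $\kappa^-(h(s_\mu))$ elements strictly below $h(s_\mu)$ with supremum $h(s_\mu)$. For each $z\in Z_\mu$ we choose a world
\[
w_{\mu,z}\in W(h(s_\mu),h(d_\mu)]\ \text{ for an I-demand},\qquad
w_{\mu,z}\in W(z,h(d_\mu)]\ \text{ for an E-demand}.
\]
Each of these sets has at least $|Z_\mu|$ elements. Well-order the pairs $(\mu,z)$ by increasing $|Z_\mu|$, listing those with $|Z_\mu|=\kappa$ in order type $\kappa$. There are finitely many demands, so each pair has fewer than $|Z_\mu|$ predecessors. We can therefore choose the $w_{\mu,z}$ recursively, distinct from one another, from $o$, and from the finitely many worlds of Step 1.

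Give $w=w_{\mu,z}$ a copy of $y_\mu$ as follows, where $\psi$ and $t$ are the argument and value of $\mu$.
\begin{itemize}
\item For kinds (I1) and (E1), take any copy. Then $f_w(\psi)=h(t)$. Moreover, $\pi(w)>h(t)$ for every $z$ in case (I1), and for every $z\ge h(t)$ in case (E1). Such a $z$ exists, so $\mu$ is met.
\item For kind (I2), $h(t)$ is a right limit. Place the gap immediately above $t$ strictly below $z\wedge\pi(w)$. Then $\pi(w)\Rightarrow f_w(\psi)=f_w(\psi)<z$. As $\inf Z_\mu=h(t)$, the demand is met.
\item For kind (E2), $h(t)$ is a left limit. Place the gap immediately below $t$ strictly above $z$. Then $\pi(w)\wedge f_w(\psi)>z$. As $\sup Z_\mu=h(t)$, the demand is met.
\end{itemize}

\emph{Step 3: the remaining worlds.} The constraint $\lab B$ gives $\pi(w)\le h(v(\di\top))$ for all $w$. If $v(\di\top)=0$, give each remaining world the valuation $h\circ v$. Otherwise $\mu=\di\top$ is a demand with $d_\mu\ge v(\di\top)$, and we give each remaining world a copy of $y_\mu$.

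\smallskip
Now all the inequalities \eqref{safe} are equalities. Put $e(w,p)=f_w(p)$ for the variables in $\Sigma$. We show by induction that $e(w,\psi)\wedge f_w(\top)=f_w(\psi)$ for all $\psi\in\Sigma$ and all $w$. The propositional steps hold because truncation is a homomorphism. Let $\mu$ be $\Box\psi$ or $\di\psi$. Since $\pi(u)\le f_u(\top)$, the induction hypothesis gives $\pi(u)\wedge e(u,\psi)=\pi(u)\wedge f_u(\psi)$ for all $u$. Hence $e(w,\mu)=h(v(\mu))$, and $h(v(\mu))\wedge f_w(\top)=f_w(\mu)$ as required. In particular, $\val\varphi=h(v(\varphi))<1$.
\end{proof}

For a set $\Theta$ of formulas, a \emph{$\Theta$-instance} of a formula or description is obtained by substituting members of $\Theta$ for all its variables.

\begin{lemma}[Extraction]\label{extr}
There is a finite set $\Theta$ of formulas, depending only on $\varphi$, with the following property. For every pointed model $\M$ with $\val\varphi<1$, there is a plan for $\varphi$, with system $S$, such that a $\Theta$-instance of $\Delta_S$ holds in $\M$.
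\end{lemma}

\begin{proof}
Put $v(\psi)=\val\psi$ for $\psi\in\Sigma$, and $T=v(\Sigma_0)$. For $z>0$, let $\tp(w,z)$ be the type of $e(w,\cdot)\wedge z$, and let $\lceil z\rceil$ be the least element of $T$ that is at least $z$. Call a type \emph{realized} if it equals $\tp(w,z)$ for some $w$ and some $z$ with $0<z\le\pi(w)$. Such a type $x$ is admissible, with $d(x)=\lceil z\rceil\le\val{\di\top}$. For any type $x$, define
\[
\gamma_x=\bigwedge_{\psi\le_x\psi'}(\psi\to\psi'),\qquad
\delta_x=\bigvee_{\psi<_x\psi'}(\psi'\to\psi),\qquad
\eta_x=\gamma_x\to\delta_x .
\]
By \eqref{trunc},
\begin{equation}\label{type}
\tp(w,z)=x\iff e(w,\delta_x)<z\le e(w,\gamma_x).
\end{equation}
Hence $W_x:=\{w:e(w,\eta_x)<\pi(w)\}$ is the set of worlds $w$ such that $\tp(w,z)=x$ for some $z$ with $0<z\le\pi(w)$. On $W_x$, the formulas $\eta_x$ and $\delta_x$ have the same values.

Let $\Theta$ consist of the formulas obtained from members of $\Sigma$ and the formulas $\gamma_x,\delta_x,\eta_x$ by at most ten applications of $\wedge,\to,\Box,\di$. It is finite, and it contains all the formulas substituted below.

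\medskip\noindent
\textbf{Claim.} \emph{For each demand $\mu$ one can choose a kind, a value $s=s_\mu$, and realized types $x=x_\mu$, $y=y_\mu$ as in Definition \ref{plan}, with the following additional properties. For an I-demand there is a formula $\alpha_\mu$ such that}
\begin{enumerate}
\item[(a)] \emph{the set $U=\{w:e(w,\alpha_\mu)<\pi(w)\}$ is non-empty, $\pi\le d(y)$ on $U$, and $s$ is the infimum of $e(\cdot,\alpha_\mu)$ on $U$ and is not attained there.}
\end{enumerate}
\emph{For an E-demand there are a formula $\beta_\mu$ and a value $r_\mu<s$ such that}
\begin{enumerate}
\item[(b)] \emph{$\val{\di\beta_\mu}=s$, and no world has both $\pi(w)>s$ and $e(w,\beta_\mu)\ge s$;}
\item[(c)] \emph{$r_\mu<z\le e(w,\beta_\mu)$ implies $\tp(w,z)=x$, for all $w$ and $z$;}
\item[(d)] \emph{$\pi\le d(y)$ on $W_x$.}
\end{enumerate}
\emph{Each $\alpha_\mu$ or $\beta_\mu$ is obtained from the generators of $\Theta$ by at most four operations.}

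\medskip
The Claim is proved in the Appendix. It gives a plan on the chain $N=v(\Sigma)\cup\{s_\mu:\mu\text{ a demand}\}$. For each node variable $a_s$, substitute a formula with value $s$ at $o$, namely a member of $\Sigma$, or $\Box\alpha_\mu$, or $\di\beta_\mu$.

It remains to satisfy the description of each constraint. These descriptions have disjoint auxiliary variables. Each stays true when the second node is increased. The index $k$ can be lowered by omitting some of the $p_i$ and $q_i$. So it suffices to treat the constraints listed in Definition \ref{plan}.

The cases $\lab Z,\lab O,\lab B$ are immediate. For $\lab A$, substitute for $p$ and $q$ arguments that minimize the two lists defining $m$, taking $\top$ for $p$ if the first list is empty.

In the other constraints, each of the two nodes is at most $\val{\di\top}$. It is also the value of a formula $\theta$ that is constant across worlds, namely a member of $\Sigma_0$, or $\Box\alpha_\mu$, or $\di\beta_\mu$. Then $\val{\di\theta}=\val\theta$. Substituting these formulas for $p_0$ and $q_0$, we make $c$ and $c'$ take the two nodes as their values.

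\emph{Constraints $\lab G_{k+1}(t,t')$.} The relevant type is $\tp(w,z)$ with $t<z\le\pi(w)$. Representatives $\psi_1,\dots,\psi_k$ of the classes in its gap satisfy $t<e(w,\psi_1)<\dots<e(w,\psi_k)<z\wedge t'$. Substitute them for $p_2,\dots,p_{k+1}$. The disjunction in the description then has value below $\pi(w)$ at $w$.

\emph{Constraints $\lab I(s,d_\mu)$.} Substitute $\alpha_\mu$ for $p$. By (a), $\val{\Box\alpha_\mu}=s<1$, no world has $e(w,\alpha_\mu)\le s<\pi(w)$, and every world has $\pi(w)\le e(w,\alpha_\mu)\vee d_\mu$. These are the required conditions.

\emph{Constraints $\lab E_k(s,d_\mu)$ and $\lab E'_k(s,d_\mu)$.} List $X_\mu$ as $x_1,\dots,x_k$. Choose E-demands $\mu_i$ with $x_{\mu_i}=x_i$, $s_{\mu_i}=s$ and $d_{\mu_i}\le d_\mu$. Substitute $\beta_{\mu_i}$ for $q_i$ and $\eta_{x_i}$ for $p_i$. Then (b) gives $\di q_i=c$ and $\di(c\to q_i)\le c$, while (d) gives $\Box(p_i\vee c')=\top$. By (c) and \eqref{type}, at every world $w$,
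\[
e(w,q_i\wedge p_i)\le r_{\mu_i}<s,\qquad
e(w,q_i\wedge q_j)\le r_{\mu_i}\vee r_{\mu_j}<s\quad(i\ne j).
\]
Indeed, a larger value $z$ in the first inequality would give $\tp(w,z)=x_i$ and hence $e(w,\eta_{x_i})<z$. A larger value in the second would give $x_i=x_j$. Finally, in the case $\lab E'_k$ we have $\tp(o,s)\notin X_\mu$, so (c) gives $\val{q_i}<s$.
\end{proof}

Let $\mathcal C$ be a class of transitive Euclidean frames. Let $\mathcal K$ consist of all truncations of the pointed frames $\langle V,W,R(o,\cdot),o\rangle$, where $\langle V,W,R\rangle\in\mathcal C$ and $o\in W$. By Lemma \ref{pointed}, and since truncation preserves validity, $\Log(\mathcal C)$ is the set of formulas valid in all members of $\mathcal K$.

Call a finite system \emph{forbidden} if it has no morphism to any member of $\mathcal K$. The forbidden systems are closed upwards under $\emb$. By Lemma \ref{wqo}, they have a finite \emph{basis}: there are forbidden systems $S_1,\dots,S_n$ such that a finite system $S$ is forbidden exactly when $S_i\emb S$ for some $i$.

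\begin{theorem}[Finite axiomatizability]\label{main}
Let $\mathcal C$ be any class of transitive Euclidean frames, and let $S_1,\dots,S_n$ be a basis of its forbidden systems. Then
\[
\Log(\mathcal C)=\KG\oplus(\chi_{S_1}\wedge\dots\wedge\chi_{S_n}).
\]
\end{theorem}

\begin{proof}
Suppose that $\chi_{S_i}$ is not valid in some member of $\mathcal K$. By Lemma \ref{descr}, $\Delta_{S_i}$ holds in a model on a truncation $P\in\mathcal K$ of that member. Lemma \ref{sound} gives $S_i\emb P$, which is impossible. This proves soundness.

Conversely, let $\varphi\in\Log(\mathcal C)$. Take $\Theta$ from Lemma \ref{extr}, and let $\theta$ be the conjunction of the finitely many $\Theta$-instances of $\chi_{S_1},\dots,\chi_{S_n}$. It suffices to show that $\theta\to\varphi$ is a theorem of $\KG$.

If it is not, Theorem \ref{base} gives a pointed model with $\val\varphi<\val\theta$. Truncating at $\val\theta$, we obtain a pointed model $\M$ with $\val\theta=1$ and $\val\varphi<1$. Let $S$ be the system of the plan given by Lemma \ref{extr}. Since $\varphi$ is valid in $\mathcal K$, Lemma \ref{real} shows that $S$ is forbidden. Thus $S_i\emb S$ for some $i$, so $\Delta_{S_i}$ is a subset of $\Delta_S$ up to renaming of variables. Hence a $\Theta$-instance of $\Delta_{S_i}$ holds in $\M$. By Lemma \ref{descr}, the corresponding conjunct of $\theta$ has value below $1$, a contradiction.
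\end{proof}

\begin{corollary}[Finite strong completeness]
Let $L$ be the calculus of Theorem \ref{main}, and let $\Gamma$ be a finite theory. Then $\varphi$ follows from $\Gamma$ and the theorems of $L$ by modus ponens if and only if $e(w,\bigwedge\Gamma)\le e(w,\varphi)$ at all worlds of all models on frames in $\mathcal C$. If $\mathcal C$ is closed under truncation up to isomorphism, as are the classes treated in \cite{RTEG}, this is equivalent to requiring that $\varphi$ have value $1$ wherever all members of $\Gamma$ do.
\end{corollary}

\begin{proof}
Use the deduction theorem of G\"odel logic and apply Theorem \ref{main} to $\bigwedge\Gamma\to\varphi$. For the last assertion, truncate a countermodel at the value of $\bigwedge\Gamma$.
\end{proof}

Reading $\forall$ and $\exists$ as $\Box$ and $\di$ identifies one-variable first-order structures over $V$ with models on frames $\langle V,W,R\rangle$ in which $R$ is constantly $1$. This gives the following special case.

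\begin{corollary}
For any class of complete chains, the one-variable fragment of the first-order G\"odel logic of that class is finitely axiomatizable as a modal logic.
\end{corollary}

By contrast, the full first-order G\"odel logic of a countably infinite closed set $V\subseteq[0,1]$ containing $0$ and $1$ is never recursively axiomatizable \cite{BPZ}.

\section{Decidability and complexity}\label{decid}

Plans provide finite certificates of non-validity, even when every countermodel on a frame in $\mathcal C$ is infinite.

\begin{lemma}\label{cert}
With the notation of Theorem \ref{main}, $\varphi\notin\Log(\mathcal C)$ if and only if there is a plan for $\varphi$ whose system $S$ satisfies $S_i\emb S$ for no $i$.
\end{lemma}

\begin{proof}
If there is such a plan, then $S\emb P$ for some $P\in\mathcal K$, and Lemma \ref{real} applies. Conversely, let $\varphi$ fail in a model on $P\in\mathcal K$. Lemma \ref{extr} gives a plan such that an instance of $\Delta_S$ holds in this model. Give each variable the values of the formula substituted for it. Then $\Delta_S$ itself holds in a model on $P$. By Lemma \ref{sound}, $S$ is not forbidden.
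\end{proof}

\begin{theorem}\label{conp}
For every non-empty class $\mathcal C$ of transitive Euclidean frames, $\Log(\mathcal C)$ is coNP-complete.
\end{theorem}

\begin{proof}
A plan has at most $2|\Sigma|$ nodes and at most $2|\Sigma|$ types, and the indices of the labels in its system are at most $|\Sigma|$. So we can guess a plan, check Definition \ref{plan}, and compute its system $S$ in polynomial time. The systems $S_i$ are fixed, so we can test $S_i\emb S$ in polynomial time by trying all maps. By Lemma \ref{cert}, $\Log(\mathcal C)$ is in coNP.

For hardness, a formula $\alpha$ without modal operators is a classical tautology if and only if $\neg\neg\alpha\in\Log(\mathcal C)$. One direction is Glivenko's theorem. For the other, use a $\{0,1\}$-valued evaluation on any frame in $\mathcal C$.
\end{proof}

\section{Incomplete extensions and Euclidean frames}\label{limits}

We now show that Theorems \ref{main} and \ref{conp} fail for arbitrary axiomatic extensions, and also for classes of frames that are only Euclidean. In each case we construct finite structures $A_1,A_2,\dots$ and descriptions $\Delta_1,\Delta_2,\dots$ such that
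\begin{equation}\label{indep}
\chi_{\Delta_n}\text{ is valid in }A_m\iff m\ne n.
\end{equation}
Distinct sets of these structures then have distinct logics. Only countably many of the resulting logics can be decidable or finitely axiomatizable. In $A_m$ we use $m+1$ as the top truth value, and we put $g(i)=\min(i,m)$ for $1\le i\le m+1$.

The logic $\SG$ extends $\KG$ by $\Box p\to p$, $\,p\to\di p$ and $\Box(\Box p\vee q)\to(\Box p\vee\Box q)$. Its algebras are the monadic G\"odel algebras. We use the following fact from \cite[Section 1]{CCDR}. Let $C$ be a totally ordered subalgebra of a finite G\"odel algebra $A$, and suppose that $c\vee a=1$ implies $c=1$ or $a=1$, for $c\in C$ and $a\in A$. Then
\[
\Box a=\max\{c\in C:c\le a\},\qquad \di a=\min\{c\in C:c\ge a\}
\]
make $A$ a monadic G\"odel algebra.

\begin{theorem}\label{continuum}
There are $2^{\aleph_0}$ axiomatic extensions of $\SG$. All but countably many of them are undecidable, not finitely axiomatizable, and not the logic of any class of transitive Euclidean frames.
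\end{theorem}

\begin{proof}
Let $A_m$ consist of the tuples $a=(a(1),\dots,a(m+1))$ such that
\[
a(i)\in\{0,1,\dots,m+1\}\cup\{g(i)+\tfrac12\},\qquad
a(i)\wedge(i-1)=a(j)\wedge(i-1)\quad\text{for }i<j.
\]
This is a G\"odel algebra under the pointwise operations, because truncation is a homomorphism. Take the constant integer tuples for $C$. We obtain a monadic G\"odel algebra in which $\Box a$ is $\min a$ rounded down to an integer.

Put $c_0=\bot$ and $c_i=\Box p_i$ for $1\le i\le n+1$. Let $\Delta_n$ consist of
\begin{gather}
c_0<c_1<\dots<c_n=c_{n+1}<\top,\label{ladder}\\
\Box((p_i\to c_i)\to c_i)=\top\quad(1\le i\le n+1),\label{half}\\
\Box(p_i\vee(q_i\to c_{i-1}))=\top,\quad\Box(p_{i+1}\vee q_i)=\top\quad(1\le i\le n).\label{split}
\end{gather}
In $A_n$, let $p_i$ and $q_i$ have values $g(i)+\frac12$ and $i-1$, respectively, at coordinate $i$, and the top value elsewhere. These tuples belong to $A_n$ and satisfy $\Delta_n$. So $\chi_{\Delta_n}$ is not valid in $A_n$.

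Conversely, suppose that an assignment in $A_m$ refutes $\chi_{\Delta_n}$, and identify formulas with their values. Both sides of each expression in $\Delta_n$ are integer constants. As in Lemma \ref{descr}, there is an integer $r$ such that $c_0<\dots<c_n=c_{n+1}<r$ and the boxed formulas in \eqref{half} and \eqref{split} are at least $r$.

Let $k_i$ be a coordinate at which $p_i$ is least. By \eqref{half}, $p_i(k_i)>c_i$. Hence $p_i(k_i)=c_i+\frac12<r$ and $g(k_i)=c_i$. For $i\le n$, \eqref{split} now gives $q_i(k_i)\le c_{i-1}$ and $q_i(k_{i+1})\ge r$. In particular, $k_i\ne k_{i+1}$. Both indices are at least $c_i$, so these two values of $q_i$ have the same minimum with $c_i-1$. It follows that $c_{i-1}\ge c_i-1$. Thus $c_i=i$ for all $i\le n$. Finally, the distinct indices $k_n$ and $k_{n+1}$ both have $g$-value $n$, which forces $n=m$.

This proves \eqref{indep}. By Theorem \ref{main}, only countably many logics are given by classes of transitive Euclidean frames.
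\end{proof}

\begin{theorem}
There are $2^{\aleph_0}$ logics of classes of Euclidean frames over $[0,1]$ with finitely many worlds. All but countably many of them are undecidable and not finitely axiomatizable.
\end{theorem}

\begin{proof}
Rescale $[0,1]$ to $[0,m+1]$. Let $A_m$ now be the frame with worlds $o,1,\dots,m+2$ and
\[
R(w,o)=0,\qquad R(w,m+2)=m+1,\qquad R(o,i)=g(i)-1,\qquad R(u,i)=g(i),
\]
for all $w$, all $u\ne o$ and $1\le i\le m+1$. It is Euclidean, since $R(w,o)=0$ and $R(w,w')\le R(u,w')$ whenever $u\ne o$.

At worlds other than $o$, the formulas $\di\alpha$ and $\di\di\alpha$ have equal values. Suppose that $\alpha$ takes only the top and bottom values, and that $0<e(o,\di\di\alpha)<m+1$. Then $e(o,\di\di\alpha)$ is the largest $g(i)$ such that $\alpha$ is true at $i$, and $e(o,\di\alpha)$ is one less.

Put $c_0=\bot$ and $c_i=\di\di\neg p_i$. Let $\Delta_n$ consist of \eqref{ladder} and
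\[
\di\neg p_i=c_{i-1}\quad(1\le i\le n),\qquad \di\di(\neg p_n\wedge\neg p_{n+1})=\bot .
\]
It holds at $o$ in $A_n$ if each $\neg p_i$ is true exactly at $i$.

Conversely, suppose that $\chi_{\Delta_n}$ fails at a world of a model on $A_m$. By Lemma \ref{descr}, $\Delta_n$ holds there after truncation. All the values compared, except that of $\top$, lie below the truncation point, so $\Delta_n$ also holds in the original model. The world is $o$, because $\di\neg p_1<\di\di\neg p_1$. By the observation above, $c_i$ has value $i$ for $i\le n$. Each of $\neg p_n$ and $\neg p_{n+1}$ is therefore true at a world with $g$-value $n$. The last equation makes these worlds distinct, so $n=m$. This proves \eqref{indep}.
\end{proof}

\section{Conclusions}\label{concl}

The completeness and decidability theorems of \cite{RTEG} extend to every class of transitive Euclidean frames over complete chains. One additional axiom always suffices, and validity is coNP-complete for every non-empty class. Unlike in the two-valued case, the result fails both for arbitrary axiomatic extensions and for frames that are only Euclidean.

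The axioms $\chi_S$ are explicit, but the finite basis of forbidden systems is obtained non-constructively. It would be useful to compute it for natural families of truth-value sets. Another question left open here is whether every finitely axiomatizable extension of $\KG$ is decidable.

\section*{Appendix}

\begin{proof}[Proof of the Claim in Lemma \ref{extr}]
Let $\mu$ be a demand with argument $\psi$ and value $t$. Call $\mu$ \emph{exact} if some world $w$ has $e(w,\psi)=t<\pi(w)$.

For E-demands we always take $\beta_\mu=\gamma_x\wedge(\delta_x\to\rho)$, where $\rho$ begins with a modal operator, and we put $r_\mu=\val\rho$. Property (c) is then automatic. Indeed, if $r_\mu<z\le e(w,\beta_\mu)$, then $z\wedge e(w,\delta_x)\le r_\mu$. Hence
\begin{equation}\label{auto}
e(w,\delta_x)\le r_\mu<z\le e(w,\gamma_x),
\end{equation}
and \eqref{type} gives $\tp(w,z)=x$.

\medskip\noindent
\textbf{Case 1: $\mu$ is exact.} There is a realized type $x$ with $\psi\equiv_x\mu<_x\top$. Choose one with as many classes as possible, and put $y=x$.

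Let $w\in W_x$, say $\tp(w,z)=x$ with $z\le\pi(w)$. Then $e(w,\psi)=t<z$. The type $x'=\tp(w,\pi(w))$ therefore also satisfies $\psi\equiv_{x'}\mu<_{x'}\top$, and it keeps every strict inequality of $x$. By maximality, $x'=x$. Consequently
\begin{equation}\label{leaf}
\pi(w)\le d(x)\quad\text{and}\quad\pi(w)\le e(w,\gamma_x)\qquad\text{for all }w\in W_x .
\end{equation}
Let $\rho=\Box\eta_x$ and $r=\val\rho=\inf_{w\in W_x}e(w,\delta_x)$. Since $\top\to\mu$ is a disjunct of $\delta_x$, we have $t\le r$. By \eqref{leaf}, $r<d(x)$.

If this infimum is not attained, choose kind (I1), with $s=r$ and $\alpha_\mu=\eta_x$. Then (a) holds with $U=W_x$.

If it is attained at $w_1\in W_x$, choose kind (E1), with $\beta_\mu=\gamma_x\wedge(\delta_x\to\rho)$ and $s=\val{\di\beta_\mu}$. By \eqref{leaf}, $s\ge\pi(w_1)>r\ge t$. By (c), every world with $\pi(w)\wedge e(w,\beta_\mu)>r$ lies in $W_x$, so $s\le d(x)$. Property (d) is part of \eqref{leaf}. For (b), suppose that $\pi(w)>s$ and $e(w,\beta_\mu)\ge s$. Then $w\in W_x$, and \eqref{auto} and \eqref{leaf} give $e(w,\beta_\mu)=e(w,\gamma_x)\ge\pi(w)>s$. This contradicts $s=\val{\di\beta_\mu}$.

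\medskip\noindent
\textbf{Case 2: $\mu=\Box\psi$ is not exact.} The values $e(w,\psi)$ with $e(w,\psi)<\pi(w)$ have infimum $t<1$, and none of them equals $t$. Let $t'$ be the successor of $t$ in $T$, choose $\nu'\in\Sigma_0$ with value $t'$, and put $\alpha_\mu=\nu'\to\psi$. Then
\[
U=\{w:e(w,\psi)<\pi(w)\wedge t'\},
\]
and $\alpha_\mu$ agrees with $\psi$ on $U$. So $U$ is non-empty, and the infimum of $\alpha_\mu$ on $U$ is $t$ and is not attained. Choose $w\in U$ with $\lceil\pi(w)\rceil$ largest, which is possible because $T$ is finite. Put $s=t$ and $x=y=\tp(w,\pi(w))$. Then (I2) and (a) hold.

\medskip\noindent
\textbf{Case 3: $\mu=\di\psi$ is not exact.} Since $\pi(w)\wedge e(w,\psi)\le t$ for all $w$, no world has both $\pi(w)>t$ and $e(w,\psi)\ge t$.

Let $Y$ be the finite set of realized types $x$ with $\psi\equiv_x\top$. For $x\in Y$, the formula $\top\to\psi$ is a conjunct of $\gamma_x$. So $e(w,\gamma_x)\le e(w,\psi)$ for all $w$, and $\val{\di\gamma_x}\le t$. On the other hand, if $z=\pi(w)\wedge e(w,\psi)>0$, then $x=\tp(w,z)$ lies in $Y$ and $z\le\val{\di\gamma_x}$. These values $z$ have supremum $t>0$, so $\val{\di\gamma_x}=t$ for some $x\in Y$. Choose such an $x$ with as few classes as possible.

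Let $\rho=\di(\gamma_x\wedge\delta_x)$ and $r=\val\rho$. We show that $r<t$. Suppose that $z=\pi(w)\wedge e(w,\gamma_x\wedge\delta_x)>0$, and let $x'=\tp(w,z)$. Since $z\le e(w,\gamma_x)$, the preorder $x'$ contains $x$. Since $z\le e(w,\delta_x)$, it differs from $x$. So $x'\in Y$ has fewer classes than $x$, and $z\le\val{\di\gamma_{x'}}<t$ by minimality. As $Y$ is finite, $r<t$.

Choose kind (E2), with $s=t$ and $\beta_\mu=\gamma_x\wedge(\delta_x\to\rho)$. By the definition of $\rho$, we have $\pi(w)\wedge e(w,\beta_\mu)=\pi(w)\wedge e(w,\gamma_x)$ for all $w$. Thus $\val{\di\beta_\mu}=t$. Together with $e(w,\beta_\mu)\le e(w,\psi)$, this proves (b).

Let $t^-$ be the predecessor of $t$ in $T$. There is a world $w$ such that $z=\pi(w)\wedge e(w,\beta_\mu)$ satisfies $r\vee t^-<z\le t$. By (c), $\tp(w,z)=x$. Hence $d(x)=t$ and $\psi\equiv_x\top\equiv_x\mu$. Also $\nu<_x\psi$ for all $\nu\in\Sigma_0$ with $v(\nu)<t$.

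Finally, choose $u\in W_x$ with $\lceil\pi(u)\rceil$ largest, and put $y=\tp(u,\pi(u))$. Then (d) holds and $d(x)\le d(y)$. The type $y$ keeps every strict inequality of $x$, so (E2) holds as well.
\end{proof}

\end{document}
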